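\documentclass[11pt,reqno]{amsart}

\usepackage[a4paper,margin=1.08in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,amscd}
\usepackage[hidelinks]{hyperref}
\usepackage{parskip}

\newtheorem{maintheorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\EE}{\mathcal E}
\newcommand{\FF}{\mathcal F}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\wt}{\widetilde}

\title[Fujita freeness without Kodaira vanishing]
{Fujita freeness for projectivized toric vector bundles without Kodaira vanishing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
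Let $Y$ be the projectivization of a toric vector bundle of rank $r$ on a smooth projective toric $n$-fold, and let $A$ be an ample line bundle on $Y$ of degree $a$ on the fibers. Laface proved in characteristic zero that $K_Y+mA$ is globally generated if $ma\geq r$ and $m\delta(A)>n$, where $\delta(A)$ is the least degree of $A$ on a section over an invariant curve. His proof rests on the ampleness criterion of Hering--Musta\c{t}\u{a}--Payne and on Kodaira vanishing. We give a short proof that uses neither. It needs only textbook results, and it shows that the theorem holds in every characteristic.
\end{abstract}

\maketitle

\section*{Introduction}

According to a conjecture of Fujita, if $H$ is an ample line bundle on a smooth projective variety $Z$, then $K_Z+mH$ has no base points once $m>\dim Z$. For toric varieties, see Musta\c{t}\u{a} \cite{Mustata}. Among projectivized toric vector bundles, those of rank two are covered by Altmann--Ilten \cite{AltmannIlten}, and further families by George--Manon \cite{GeorgeManon}. Laface \cite{Laface} settled all ranks in characteristic zero, with a bound finer than the conjectured one. A proof of the whole conjecture over $\mathbb C$ has since been announced \cite{OpenAI}, but its statement does not include this finer bound. The purpose of this note is to give a more elementary proof of Laface's theorem.

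We fix an algebraically closed field $k$ of any characteristic, a smooth projective toric variety $X$ of dimension $n\geq1$ over $k$, and a toric vector bundle $\EE$ of rank $r\geq2$ on $X$. Let $\pi\colon Y=\PP_X(\EE)\to X$ parametrize the one-dimensional quotients of $\EE$, and let
\[
 A=\OO_Y(a)\otimes\pi^*L
\]
be ample, so that $a\geq1$. The positive integer $\delta(A)$ is recalled in Definition~\ref{def:delta}. In characteristic zero, the following two statements are Theorems~1 and~2 of \cite{Laface}.

\begin{maintheorem}
\label{thm:main}
The line bundle $K_Y+mA$ is globally generated for every integer $m$ with $ma\geq r$ and $m\delta(A)>n$.
\end{maintheorem}

Fujita's bound for $Y$ is a special case; see Corollary~\ref{cor:fujita}.

Like Laface, we blow up the fiber over a torus-fixed point. He then invokes two theorems. The first is the ampleness criterion of Hering--Musta\c{t}\u{a}--Payne \cite{HMP}, applied to a $\mathbb Q$-twisted toric bundle on the blow-up of $X$. We replace it by a degree estimate on a single curve (Lemma~\ref{lem:ample}). The second is Kodaira vanishing. We replace it by one commutative square (Lemma~\ref{lem:lift}), which is available because the exceptional divisor is a product of projective spaces. We also have no need of $\mathbb Q$-twisted bundles, of the toric geometry of the blow-up of $X$, or of higher direct images. Thus the geometric construction is Laface's, and the simplification lies in what is required to make it work.

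The argument proves the corresponding statement on $X$ as well.

\begin{maintheorem}
\label{thm:vector-bundle}
For $m$ as in Theorem~\ref{thm:main}, global sections generate the vector bundle
\[
 \omega_X\otimes\det\EE\otimes\Sym^{ma-r}\EE\otimes L^{\otimes m}.
\]
\end{maintheorem}

\section{Proof of Theorem 1}

\subsection{Degrees over invariant curves}

Let $T$ be the torus of $X$. Curves are reduced and irreducible, and line bundles are often written additively. Besides Serre duality, Serre vanishing and semicontinuity \cite[Chapter~III]{Hartshorne}, we use three standard facts, valid in every characteristic.
\begin{itemize}
\item A torus acting on a projective variety has a fixed point \cite[Theorem~10.4]{Borel}.
\item The connected components of the Hilbert scheme of a projective variety are projective \cite[Theorem~I.1.4]{Kollar}.
\item On a projective variety, an ample $\mathbb Q$-divisor plus a nef one is ample \cite{Kleiman}.
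\end{itemize}

An invariant curve $C\subset X$ is isomorphic to $\PP^1$, so we may write $\EE|_C\simeq\bigoplus_{j=1}^r\OO_C(b_{C,j})$. Projection to the $j$-th summand gives a section of $\pi$ over $C$ on which $A$ has degree $ab_{C,j}+L\cdot C$. This integer is positive, since $A$ is ample.

\begin{definition}[\cite{Laface}]
\label{def:delta}
Set $\delta=\delta(A):=\min_{C,j}\,(ab_{C,j}+L\cdot C)$, where $C$ runs over the invariant curves of $X$ and $1\leq j\leq r$.
\end{definition}

\subsection{Positivity on the blow-up}

Let $x\in X$ be a fixed point of $T$, and let $\rho\colon\wt Y\to Y$ be the blow-up of the fiber $Y_x$, with exceptional divisor $G$. The action of $T$ lifts to the smooth projective variety $\wt Y$. Since $Y_x\simeq\PP^{r-1}$ has trivial normal bundle of rank $n$, we have
\begin{equation}
\label{eq:blowup}
 G\simeq\PP^{n-1}\times\PP^{r-1},\qquad
 (\rho^*A-tG)|_G=\OO(t,a),\qquad
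 K_{\wt Y}=\rho^*K_Y+(n-1)G
\end{equation}
for every integer $t$. This includes the case $n=1$, in which $\rho$ is the identity and $G=Y_x$.

\begin{lemma}
\label{lem:ample}
If $t$ is rational and $0<t<\delta$, then $\rho^*A-tG$ is ample.
\end{lemma}

\begin{proof}
The claim holds for small $t>0$, because $-G$ is $\rho$-ample. Taking convex combinations, it therefore suffices to show that $M:=\rho^*A-\delta G$ is nef.

Suppose that $M\cdot\Gamma<0$ for a curve $\Gamma\subset\wt Y$. The closure of the $T$-orbit of $\Gamma$ in the Hilbert scheme contains a fixed point. As degrees are constant in flat families, this is an invariant one-dimensional subscheme on which $M$ has negative degree. Its components are invariant, since $T$ is connected. So we may assume that $\Gamma$ is invariant.

The curve $\Gamma$ meets $G$ because $\rho^*A$ is nef, and it does not lie in $G$ because $M|_G=\OO(\delta,a)$ is nef. Hence $\pi\rho(\Gamma)$ is an invariant curve $C$ through $x$. Let $\Gamma'$ be the normalization of $\Gamma$, and let $d$ be the degree of the induced map $g\colon\Gamma'\to C$. The divisor $G$ is the scheme-theoretic fiber of $\pi\rho$ over $x$, so $G\cdot\Gamma=\deg g^*(x)=d$. The pullback of $\OO_Y(1)$ to $\Gamma'$ is a quotient of $g^*(\EE|_C)$. It thus receives a nonzero map from some $g^*\OO_C(b_{C,j})$, and has degree at least $db_{C,j}$. This gives the contradiction
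\[
 M\cdot\Gamma\geq d\,(ab_{C,j}+L\cdot C)-d\delta\geq0.\qedhere
\]
\end{proof}

\subsection{Lifting sections from the exceptional divisor}

The torus plays no role in the next lemma.

\begin{lemma}
\label{lem:lift}
Let $B$ be an ample line bundle on a smooth projective variety $Z$ of dimension $N\geq 2$, and let $G\subset Z$ be a divisor isomorphic to $\PP^u\times\PP^v$, with $u,v\geq0$. Then restriction
\[
 H^0(Z,K_Z+G+B)\longrightarrow H^0(G,K_G+B|_G)
\]
is surjective.
\end{lemma}

\begin{proof}
The kernel is $H^0(Z,K_Z+B)$, so we must show that
\begin{equation}
\label{eq:count}
 h^0(Z,K_Z+G+B)=h^0(Z,K_Z+B)+h^0(G,K_G+B|_G).
\end{equation}

Suppose first that $k$ has characteristic $p>0$, and let $Q$ be a large power of $p$. Raising local sections to the $Q$-th power is additive and commutes with restriction, so it gives a commutative square
\[
\begin{CD}
 H^{N-1}(Z,-B) @>{\varphi}>> H^{N-1}(G,-B|_G)\\
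 @VVV @VVV\\
 H^{N-1}(Z,-QB) @>>> H^{N-1}(G,-QB|_G).
\end{CD}
\]
The lower left group is dual to $H^1(Z,K_Z+QB)$, which is zero by Serre vanishing. The right vertical arrow is injective. Indeed, for the standard cover of $\PP^u\times\PP^v$, \v{C}ech cochains consist of Laurent polynomials in the homogeneous coordinates $z$, and
\[
 \sum_\alpha c_\alpha z^\alpha\longmapsto\sum_\alpha c_{Q\alpha}^{1/Q}z^\alpha
\]
is a map of \v{C}ech complexes which is left inverse to the $Q$-th power. It follows that $\varphi=0$. The ideal sequence of $G$, twisted by $-B$, now gives an exact sequence
\[
 0\longrightarrow H^{N-1}(G,-B|_G)\longrightarrow H^N(Z,-B-G)\longrightarrow H^N(Z,-B)\longrightarrow0,
\]
and \eqref{eq:count} follows by Serre duality.

In characteristic zero, spread out $Z$, $B$ and the embedding $\PP^u\times\PP^v\hookrightarrow Z$ over a finitely generated subring $R\subset k$. After inverting a nonzero element of $R$, all geometric fibers satisfy the hypotheses of the lemma and, by semicontinuity, the three dimensions in \eqref{eq:count} are the same on all of them. The residue field at a maximal ideal of $R$ is finite, so \eqref{eq:count} holds for that fiber, and hence for $Z$.
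\end{proof}

\subsection{Global generation}

Write $D=K_Y+mA$.

\begin{proposition}
\label{prop:restriction}
If $m\delta>n$ and $x\in X$ is fixed by $T$, then every section of $D|_{Y_x}$ extends to a section of $D$ on $Y$.
\end{proposition}

\begin{proof}
The line bundle $B=m\rho^*A-nG$ is ample by Lemma~\ref{lem:ample} with $t=n/m$, and $K_{\wt Y}+G+B=\rho^*D$ by \eqref{eq:blowup}. By Lemma~\ref{lem:lift} and adjunction, the map $H^0(\wt Y,\rho^*D)\to H^0(G,\rho^*D|_G)$ is onto. Pullback by $\rho$ identifies its source with $H^0(Y,D)$ and its target with $H^0(Y_x,D|_{Y_x})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
On each fiber of $\pi$, the bundle $D$ restricts to $\OO_{\PP^{r-1}}(ma-r)$, which has no base points. By Proposition~\ref{prop:restriction}, the image in $X$ of the base locus of $D$ therefore contains no fixed point. This image is closed. It is also invariant, because $T$ preserves the isomorphism classes of $K_Y$, $\OO_Y(1)$ and $\pi^*L$. Every nonempty closed invariant subset of $X$ contains a fixed point, so the base locus is empty.
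\end{proof}

\begin{corollary}[Uniform bound and Fujita freeness]
\label{cor:fujita}
In every characteristic, $K_Y+mA$ is globally generated for $m\geq\max\{n+1,r/a\}$, and in particular for $m\geq\dim Y+1$.
\end{corollary}

\begin{proof}
We have $\delta\geq1$, $a\geq1$ and $\dim Y+1=n+r$.
\end{proof}

\begin{remark}[Relation with earlier work]
The closest work is \cite{Laface}, which contains the only earlier proof of Theorem~\ref{thm:main} that we know of. The divisor $m\rho^*A-nG$ and the reduction to fixed fibers are taken from there, and Lemma~\ref{lem:ample} and Proposition~\ref{prop:restriction} are proved there in characteristic zero by the two theorems named in the introduction. Laface also explains how the case $a=1$ follows from \cite[Proposition~3.2]{HMP} and a theorem of Fulger--Murayama \cite{FulgerMurayama}.

The ideas behind our two lemmas are known. Moving a curve to an invariant one goes back at least to Hirschowitz \cite{Hirschowitz}, and it is the idea behind the nef case of \cite[Theorem~2.1]{HMP}. Playing Frobenius against Serre vanishing is the method of Mehta--Ramanathan \cite{MehtaRamanathan}. In characteristic $p$, Lemma~\ref{lem:lift} is an instance of Schwede's lifting theorem for Frobenius-stable sections \cite{Schwede}, and Musta\c{t}\u{a}--Schwede \cite{MustataSchwede} used Frobenius in a similar way for Seshadri constants at a point. We have not found Theorems~\ref{thm:main} and~\ref{thm:vector-bundle} stated in positive characteristic.

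A reader who works in characteristic zero and is content to quote Kodaira vanishing can replace the proof of Lemma~\ref{lem:lift} by the equality $H^1(Z,K_Z+B)=0$. What remains is Lemma~\ref{lem:ample} and the two short proofs of this subsection.
\end{remark}

\section{Proof of Theorem 2}

\subsection{The direct image}

Since $K_Y=\OO_Y(-r)\otimes\pi^*(\omega_X\otimes\det\EE)$ and $ma\geq r$, the bundle in Theorem~\ref{thm:vector-bundle} is $\FF=\pi_*D$. Its fiber at a point $x$ is $H^0(Y_x,D|_{Y_x})$.

\begin{proof}[Proof of Theorem~\ref{thm:vector-bundle}]
Proposition~\ref{prop:restriction} says that $H^0(X,\FF)=H^0(Y,D)$ generates $\FF$ at each fixed point. The support of the cokernel of $H^0(X,\FF)\otimes\OO_X\to\FF$ is thus a closed invariant set without fixed points, so it is empty.
\end{proof}

\begin{corollary}
In every characteristic, if $\EE$ is ample, $q\geq0$ and $q+r>n$, then $\omega_X\otimes\det\EE\otimes\Sym^q\EE$ is globally generated.
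\end{corollary}

\begin{proof}
This is the case $A=\OO_Y(1)$, $m=q+r$ of Theorem~\ref{thm:vector-bundle}.
\end{proof}

\section{Sharpness}

The example of \cite[Section~3]{Laface} works over any field and, after scaling $L$, for any value of $\delta$. Let $\EE$ be trivial on $X=\PP^n$ and let $L=\OO_{\PP^n}(e)$ with $e\geq1$. Then $\delta(A)=e$, and $K_Y+mA$ is the bundle $\OO(me-n-1,\,ma-r)$ on $\PP^n\times\PP^{r-1}$. It has no nonzero section if either inequality in Theorem~\ref{thm:main} fails.

\end{document}
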